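# Folded Gelfand–Tsetlin formulas and bounded $\mathfrak{sp}(2n)$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futorny, Grantcharov, Ramirez and Zadunaisky state that Molev's formulas make a space $V(\mu,\lambda)$ of tableaux into an $\mathfrak{sp}(2n)$-module, and that these modules realize the simple and the injective bounded modules. We show that the printed action violates a commutation relation, for all parameters when $n\ge3$. We correct it by a substitution that has no effect on finite-dimensional modules. We then prove the theorem with the same basis and the same subquotients. The proof does not use the classification of bounded modules, which it recovers.

## 1. Introduction

Let $\mathfrak g=\mathfrak{sp}(2n,\mathbb C)$ with $n\ge2$. A weight module is *bounded* if its weight multiplicities are bounded. Their maximum is its *degree*.

**Known results.** Britten and Lemire [BL] classified the simple bounded highest weight modules. Mathieu [Ma] classified all simple bounded modules using coherent families. Complete reducibility of the torsion-free ones is proved in [BKLM], and is explained by $W$-algebras in [LL]. Grantcharov and Serganova [GS] described the injectives and projectives through an equivalence with modules over the Weyl algebra.

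The main result of [FGRZ] (Theorems 1 and 2 of the arXiv version, detailed in its Section 4) is an explicit realization of these modules by tableaux. The proof given there is the only one I know. It obtains the module structure by a density argument, and then identifies the subquotients and the injectives by appealing to [Ma] and [GS].

**What is new.**

1. The theorem is false as printed (Section 3), so a correction is unavoidable. I change the action and keep the basis, the parameters and the subquotients.
2. The corrected action is a module structure. It is a Gelfand–Graev continuation: the same formulas hold in every simple finite-dimensional module, and an explicit embedding turns them into Molev's unmodified formulas (Theorem A).
3. Simplicity, exhaustion, the isomorphism criterion and injectivity are proved directly (Theorem B). One lemma about $\mathfrak{sl}_2$ and a Heisenberg algebra, followed by elementary highest weight theory, replaces coherent families, translation functors, and the results of [BKLM] and [GS].

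**What is used.** We use two theorems of Molev on finite-dimensional modules, both stated below. The other inputs are textbook results: Serre's presentation, Harish-Chandra's theorem, Weyl's character formula and Ore localization. No result of [FGRZ] is used.

Three ideas are borrowed. Continuation by density goes back to Gelfand and Graev and is also used in [FGRZ]. Twisted localization is due to Mathieu. The splitting in Lemma 2 is classical; see [LZ, Proposition 3].

## 2. Statement

### Notation

Put $F_{ij}=E_{ij}-\operatorname{sgn}(ij)E_{-j,-i}$ for $i,j\in\{\pm1,\dots,\pm n\}$. The algebra $\mathfrak g$ is generated by
$$h_k=F_{kk},\qquad f_k=F_{k,-k},\qquad e_k=F_{-k,k},\qquad X_k=F_{k,-k-1}\ \ (k<n).$$
We have $[h_k,f_k]=2f_k$, $[h_k,e_k]=-2e_k$ and $[f_k,e_k]=4h_k$.

The positive roots are $\varepsilon_i-\varepsilon_j$ for $i<j$ and $-\varepsilon_i-\varepsilon_j$ for $i\le j$. The short ones are the positive roots of $\mathfrak{so}(2n)$. Thus $\rho_C=(-1,\dots,-n)$ and $\rho_D=\rho_C+\mathbf1$, where $\mathbf 1=(1,\dots,1)$. Both root lattices equal $Q=\{z\in\mathbb Z^n:\sum z_i\text{ even}\}$.

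Write $L(\Lambda)$ and $L_D(\Lambda)$ for the simple highest weight modules of $\mathfrak g$ and $\mathfrak{so}(2n)$. Let $\chi_\Lambda$ be the central character of $L(\Lambda)$.

A *spinor weight* is a $\lambda\in(\frac12+\mathbb Z)^n$ with $-|\lambda_1|\ge\lambda_2\ge\dots\ge\lambda_n$. Put $\tau\lambda=(-\lambda_1,\lambda_2,\dots,\lambda_n)$. The entries of $\lambda+\mathbf1+\rho_C$ are half-integers of strictly increasing absolute value. By Harish-Chandra's theorem, no finite-dimensional module has central character $\chi_{\lambda+\mathbf1}$, and for spinor weights
$$\chi_{\lambda+\mathbf1}=\chi_{\lambda'+\mathbf1}\iff\lambda'\in\{\lambda,\tau\lambda\}.\qquad\text{Also}\quad \tau\lambda-\lambda\in\varepsilon_1+Q. \tag{1}$$

### Molev's formulas

A *tableau* is an array $L=(\ell_{ki},\ell'_{ki})_{1\le i\le k\le n}$, and $T(L)$ is the corresponding basis vector. Its *top row* is $(\ell_{ni})_i$ and its *left column* is $(\ell'_{k1})_k$. Adding $\delta_{ki}$ or $\delta'_{ki}$ increases $\ell_{ki}$ or $\ell'_{ki}$ by $1$. The interlacing inequalities, each imposed when its two entries exist, are
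$$\ell'_{ki}\ge\ell_{ri}>\ell'_{k,i+1}\qquad(r=k-1,k).\tag{2}$$

For a polynomial $g(t)$, and with $x_i=\ell'_{ki}$, define
$$R^+_k[g]\,T(L)=\sum_{i=1}^k\prod_{m\ne i}\frac{g(x_m)}{x_m-x_i}\,T(L+\delta'_{ki}),$$
$$R^-_k[g]\,T(L)=\sum_{i=1}^k\frac{g(x_i)}{\prod_{m\ne i}(x_m-x_i)}\,T(L-\delta'_{ki}).$$
Put $Z_k(u)=R_k^+[u^2-t^2]$ and
$$\omega_k=2\sum_i\ell'_{ki}-\sum_i\ell_{ki}-\sum_i\ell_{k-1,i}+k-\tfrac12,$$
$$P_k(t)=(4t-2)\prod_i(\ell_{ki}-t)\prod_i(\ell_{k-1,i}-t),$$
$$C_{kj}=\frac1{2\ell_{kj}-1}\prod_{m\ne j}\frac1{(\ell_{kj}-\ell_{km})(\ell_{kj}+\ell_{km}-1)}.$$
*Molev's formulas* are $h_k=\omega_k$, $f_k=R_k^+[1]$, $e_k=R^-_k[P_k]$ and
$$X_kT(L)=\sum_{j=1}^kC_{kj}\Big(T(L-\delta_{kj})+Z_k(\ell_{kj})Z_{k+1}(\ell_{kj})\,T(L+\delta_{kj})\Big).\tag{3}$$
To let a formula *act on a set of tableaux*, expand its right side completely and then delete the tableaux outside the set.

Call $L$ *$C$-standard* if its entries lie in $\frac12+\mathbb Z$, all $\ell'_{k1}\le-\frac12$, and (2) holds.

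**Molev's theorem** [M1, Theorem 1.1]. *Acting on the $C$-standard tableaux with a fixed top row, these formulas define a simple finite-dimensional $\mathfrak g$-module. All simple finite-dimensional modules arise in this way.*

Our entries are Molev's $l_{ki},l'_{ki}$ plus $\frac12$, as in [FGRZ].

### The space $V(\mu,\lambda)$ and the folded formulas

Fix a spinor weight $\lambda$ and $\mu\in(\mathbb C\setminus\mathbb Z)^n$. Let $\mathcal A$ be the set of tableaux that have top row $\lambda+\rho_D+\frac12\mathbf1$, left column in $\mu+\mathbb Z^n$ and all other entries in $\mathbb Z$, and that satisfy (2) for $i\ge2$.

Define $\mathcal B\subset\widetilde{\mathcal B}\subset\mathcal A$ by the following conditions for $2\le k\le n$:
$$\widetilde{\mathcal B}:\quad \ell'_{k2}<\min(\ell_{k1},\ell_{k-1,1}),$$
$$\mathcal B:\quad \ell'_{k2}<w_k:=\min(\ell_{k1},\ \ell_{k-1,1},\ 1-\ell_{k1},\ 1-\ell_{k-1,1}).$$
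Deleting the left column from the tableaux in $\mathcal B$ gives the finite set of *$D$-standard* tableaux with this top row. So $V(\mu,\lambda):=\mathbb C\mathcal B$ is the space of [FGRZ].

Put
$$s_1=0,\qquad s_k=\max(0,\ \ell_{k1}+\ell_{k-1,1}-1)\quad(k\ge2).$$
Then $w_k=\min(\ell_{k1},\ell_{k-1,1})-s_k$.

The **folded formulas** are obtained as follows. In $\omega_k$ and $P_k$, subtract $s_k$ from both $\ell_{k1}$ and $\ell_{k-1,1}$. Keep $f_k$. In (3), adjust the powers of $Z$ to match the new weights:
$$\begin{aligned}X_kT(L)=\sum_{j=1}^kC_{kj}\Big(&\prod_{r=k}^{k+1}Z_r(\ell_{kj}-1)^{s_r(L)-s_r(L-\delta_{kj})}\,T(L-\delta_{kj})\\+&\prod_{r=k}^{k+1}Z_r(\ell_{kj})^{1+s_r(L)-s_r(L+\delta_{kj})}\,T(L+\delta_{kj})\Big).\end{aligned}\tag{4}$$
Every exponent is $0$ or $1$, and only the terms with $j=1$ differ from (3). On a $C$-standard tableau and its neighbours all $s_k$ vanish, so there the folded formulas are exactly Molev's.

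**Theorem A.**

(a) *The folded formulas, acting on $\mathcal B$, make $V(\mu,\lambda)$ a $\mathfrak g$-module.*

(b) *The formula*
$$\Phi\,T(L)=\prod_{k=2}^n\prod_{i=1}^{s_k}Z_k(\ell_{k1}-i)\,T(L)\tag{5}$$
*defines an injection $V(\mu,\lambda)\to\mathbb C\widetilde{\mathcal B}$. It carries the folded action to the action of Molev's unmodified formulas on its image.*

Let $I=\{k:2\mu_k\in\mathbb Z\}$. For $\Sigma\subset I$, let $V^+_\Sigma$ be the span of the tableaux in $\mathcal B$ with $\ell'_{k1}\ge\frac12$ for all $k\in\Sigma$. As in [FGRZ], put
$$V(\mu,\lambda,\Sigma)=V^+_\Sigma\Big/\sum_{j\in I\setminus\Sigma}V^+_{\Sigma\cup\{j\}}.$$

Let $\sigma_k$ be the inner automorphism given by the Weyl element of the triple $e_k,h_k,f_k$. It exchanges $\mathbb Ce_k$ and $\mathbb Cf_k$ and fixes the other triples. A *reflection* of a module is its pullback by a product of the $\sigma_k^{\pm1}$.

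**Theorem B.**

(a) *The module $V(\mu,\lambda)$ has central character $\chi_{\lambda+\mathbf1}$ and support $2\mu+\lambda+\mathbf1+Q$. All its weight multiplicities equal $d(\lambda)=2^{1-n}\dim L_D(\lambda)$.*

(b) *Each $V^+_\Sigma$ is a submodule, and each $V(\mu,\lambda,\Sigma)$ is simple of degree $d(\lambda)$. Every infinite-dimensional simple bounded module is isomorphic to some $V(\mu,\lambda,\Sigma)$.*

(c) *We have $V(\mu,\lambda)\cong V(\mu',\lambda')$ if and only if either $\lambda'=\lambda$ and $2(\mu-\mu')\in Q$, or $\lambda'=\tau\lambda$ and $2(\mu-\mu')\in\varepsilon_1+Q$. We have $V(\mu,\lambda,\Sigma)\cong V(\mu',\lambda',\Sigma')$ if and only if, in addition, $\Sigma=\Sigma'$.*

(d) *In the category of bounded modules, $V(\mu,\lambda)$ is the injective envelope of $V(\mu,\lambda,I)$. The reflections of the $V(\mu,\lambda)$ are exactly the infinite-dimensional indecomposable injectives. They are also exactly the infinite-dimensional indecomposable projectives.*

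## 3. Why a correction is needed

In [FGRZ], Molev's formulas act on $\mathcal B$ without folding. *This is not a representation if $n\ge3$, or if $n=2$ and $\lambda_1\ne\lambda_2$.*

To see this, put $c=\ell_{n2}\le-1$. Take the tableaux in $\mathcal B$ with $\ell_{ki}=\ell'_{ki}=\ell_{ni}$ for $i\ge2$ and $\ell_{k1}=-c$ for $k<n$. Write $a=\ell_{21}$, and vary only $x=\ell'_{21}$. Changing $\ell'_{22}$ leads out of $\mathcal B$, so
$$f_2T_x=\frac{T_{x+1}}{c-x},\qquad e_2T_x=(4x-2)(a-x)(-c-x)\,T_{x-1}.$$
Hence $[f_2,e_2]T_x=(\phi(x)-\phi(x+1))T_x$, where
$$\phi(x)=\frac{(4x-2)(a-x)(-c-x)}{c+1-x}.$$
Unless $a=c+1$, this eigenvalue has a pole at $x=c+1$. It then cannot agree with the polynomial $4\omega_2$ on the infinite set $\mu_2+\mathbb Z$. For $n\ge3$ we have $a=-c\ne c+1$. For $n=2$, the equality $a=c+1$ means $\lambda_1=\lambda_2$. This proves the claim.

For example, $n=2$ and $\lambda=(\frac12,-\frac12)$ give
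$$[f_2,e_2]T_x=\Big(8x-6+\frac2{x(x+1)}\Big)T_x,\qquad 4h_2T_x=(8x-6)T_x.$$
After folding, both sides equal $(8x+2)T_x$.

No other convention for the deleted tableaux saves all the printed assertions. In this example take $\mu=(\frac12,\frac12)$. With the unfolded weights, $V^+_{\{1,2\}}$ has finite-dimensional eigenspaces for $h_1+h_2$. If it were a submodule, these would be $\mathfrak{gl}_2$-modules, so its support would be symmetric. But it has the weight $(\frac12,-\frac12)$ and not the weight $(-\frac12,\frac12)$.

The density argument of [FGRZ] fails because the inequalities $\ell'_{k2}+\ell_{k1}\le0$ and $\ell'_{k2}+\ell_{k-1,1}\le0$ have no counterpart among the boundaries of the $C$-standard set.

## 4. Proof of Theorem A

We continue Molev's formulas to a deformation of $\mathcal A$, fold them there, and then remove the deformation.

### Step 1. Continuation

Let Molev's formulas act on $\mathcal A$, but evaluate their coefficients at shifted entries. Add a parameter $\alpha_k$ to $\ell'_{k1}$, a parameter $\beta_k$ to $\ell_{k1}$, and one common parameter $\gamma$ to every other entry. We claim that the relations of $\mathfrak g$ hold identically in these parameters.

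Fix $L\in\mathcal A$ and a relation of degree $N$. Choose the parameters so that the shifted entries lie in $\frac12+\mathbb Z$ and
$$0\gg\text{all }\ell'_{k1}\gg\text{all }\ell_{k1}\gg\text{all other entries}.$$
A tableau within $N$ steps of $L$ then lies in $\mathcal A$ exactly when its shift is $C$-standard. By Molev's theorem, the relation holds on $T(L)$. These choices of parameters are Zariski dense and the coefficients are rational, so the claim follows.

For $k\ge2$ write $P_k=(t-\ell_{k1})(t-\ell_{k-1,1})S_k(t)$. The coefficient of $\beta_k\beta_{k-1}$ in $[f_k,e_k]=4h_k$ gives
$$[f_k,R_k^-[S_k]]=0.\tag{6}$$

Now set $\alpha_k=0$, $\beta_k=(-1)^k\epsilon$ and $\gamma=2\epsilon$, with $\epsilon>0$ small. No denominator vanishes, so $\mathbb C\mathcal A$ is a $\mathfrak g$-module. This shift does not change the numbers $s_k$.

### Step 2. Folding

In this step, entries in coefficients are shifted as above. For fixed unprimed rows, the primed rows of a tableau in $\mathcal A$ vary independently. Each ranges over a *box*, meaning a product of intervals, and has pairwise distinct entries. Put $Y_k(u)=R^+_k[t+u]$.

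**Lemma 1.** *On $\mathbb C\mathcal A$ we have $[Y_k(u),Y_k(v)]=[Z_k(u),Z_k(v)]=0$. The terms of (3) with $j\ge2$ commute with every $Z_r(v)$.*

*Proof.* In $[R_k^+[\tilde g],R_k^+[g]]$, the terms that raise one entry twice cancel. The coefficient for raising $x_i$ and $x_m$, with $i\ne m$, is a multiple of
$$W(x_i,x_m+1)-W(x_m,x_i+1),\qquad W(y,z)=\frac{g(y)\tilde g(z)-\tilde g(y)g(z)}{z-y}.$$
For $g=t+u$ and $\tilde g=t+v$ we get $W=u-v$. For $g=u^2-t^2$ and $\tilde g=v^2-t^2$ we get $W=(v^2-u^2)(y+z)$. In both cases $W$ depends only on $y+z$, so the coefficient is zero.

For the second assertion, only $r=k,k+1$ matter. We must check that the change of box does no harm.

Suppose $\ell_{kj}$ is lowered. The new box has bounds no larger than the old one. So if a row lies in the old box, and raising one entry puts it in the new box, then both rows lie in both boxes. The two orders of composition therefore agree.

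Suppose $u=\ell_{kj}$ is raised. Any intermediate row $x$ between the old box and the new box still interlaces the unchanged unprimed row. So its entries are distinct, and the computation above applies provided the deleted intermediate rows contribute zero.

- If $Z_r(u)$ acts first, $x$ is deleted only when $x_j=u$.
- If $Z_r(u)$ acts second, $x$ is deleted only when $x_{j+1}=u$.

In either case $Z_r(u)$ does not raise that entry, so its coefficient contains the factor $u^2-u^2=0$. ∎

Define $\Phi=\prod_k\Phi_k$ on $\mathbb C\mathcal A$ by (5). We claim that for every generator $\xi$,
$$\xi^{\rm Molev}\,\Phi=\Phi\,\xi^{\rm folded}.\tag{7}$$

*The generators $h_k$ and $f_k$.* The operator $\Phi_k$ raises $\omega_k$ by $2s_k$. It commutes with $f_k$, which is the leading coefficient of $Z_k(u)$.

*The generator $X_k$.* Lemma 1 handles the terms with $j\ge2$. Since $Z_r$ is even,
$$\Phi_r=\prod_{i=1}^{s_r}Z_r(\ell_{r1}-i)=\prod_{i=1}^{s_r}Z_r(\ell_{r-1,1}-i).$$
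So for $r=k,k+1$, raising $\ell_{k1}$ multiplies $\Phi_r$ by $Z_r(\ell_{k1})^{s_r(L+\delta_{k1})-s_r(L)}$. This turns the terms of (3) with $j=1$ into those of (4).

*The generator $e_k$.* We may assume $s=s_k>0$. Write $a=\ell_{k1}$ and $b=\ell_{k-1,1}$, so that $s=a+b-1$, and drop the index $k$.

For $u\in\pm\epsilon+\mathbb Z$, let $G_u$ be the invertible diagonal operator $\prod_i\Gamma(x_i+u)$. The identity $\Gamma(z+1)=z\Gamma(z)$ gives
$$G_u^{-1}R^+[g]\,G_{u+1}=R^+[(t+u)g],\qquad G_{u+1}^{-1}R^-[g]\,G_{u+1}=R^-[(t+u)g].\tag{8}$$
Thus $Z(u)=(-1)^{k-1}G_{-u}^{-1}Y(u)G_{1-u}$ and $Y(u)=G_u^{-1}fG_{u+1}$. Telescope, reverse the order of the $Y$'s by Lemma 1, and telescope again:
$$\begin{aligned}\Phi_k=Z(b-1)\cdots Z(1-a)&=\pm\,G_{1-b}^{-1}\,Y(b-1)\cdots Y(1-a)\,G_a\\&=\pm\,(G_{1-a}G_{1-b})^{-1}f^s\,G_aG_b.\end{aligned}$$
Folding replaces $\{a,b\}$ by $\{1-b,1-a\}$. So (8) also gives
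$$e^{\rm Molev}=(G_{1-a}G_{1-b})^{-1}R^-[S]\,G_{1-a}G_{1-b},\qquad e^{\rm folded}=(G_aG_b)^{-1}R^-[S]\,G_aG_b.$$
Now (7) follows from (6).

Finally, $\Phi$ preserves the unprimed rows. The vector $\Phi T(L)$ is a multiple of $T(L+\sum_k s_k\delta'_{k1})$ plus tableaux with smaller left-column sum. The numerator of this leading coefficient is a product of factors
$$(\ell_{k1}-i)^2-(\ell'_{km})^2\qquad(1\le i\le s_k,\ m\ge2),\tag{9}$$
which are nonzero for small $\epsilon>0$. So $\Phi$ is injective. By (7), the folded formulas satisfy the relations of $\mathfrak g$ on $\mathbb C\mathcal A$.

### Step 3. The limit $\epsilon\to0$

Entries are now unshifted. Say that $r$ is *violated* at $L\in\mathcal A$ if $\ell'_{r2}\ge w_r$. Thus $\mathcal B$ consists of the tableaux without violations. A *step* is a single term in the expansion of a folded formula.

**Zeros.** *A step that removes the violation of $r$ has a factor vanishing at $\epsilon=0$. Different $r$ give different factors.*

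Before such a step $\ell'_{r2}=w_r$, and there are three cases.

1. The generator $e_r$ lowers $\ell'_{r2}$. Here $w_r$ is a root of the folded $P_r$.
2. One of $\ell_{r1},\ell_{r-1,1}$ rises from $w_r$ to $w_r+1$. As $w_r$ increases, their sum was at most $0$. So $s_r$ stays $0$, and the step comes from $Z_r(w_r)$.
3. One of them falls from $1-w_r$ to $-w_r$. As $w_r$ increases, their sum was at least $2$. So $s_r$ drops, and the step comes from $Z_r(-w_r)$.

In cases 2 and 3 the entry $\ell'_{r2}$ is not raised, so the factor $w_r^2-(\ell'_{r2})^2$ occurs.

**Poles.** Only the $C_{kj}$ with $k\ge2$ can have a pole at $\epsilon=0$. Put $\bar y=\min(y,1-y)$. For integers $y,z$, the product $(y-z)(y+z-1)$ vanishes exactly when $\bar y=\bar z$, and then only one factor vanishes. On $\mathcal B$ we have
$$0\ge\bar\ell_{k1}>\ell_{k2}>\dots>\ell_{kk},$$
so these rows give no pole.

After one move of row $k$ inside $\mathcal A$, the only possible coincidence is $\bar\ell_{k1}=\ell_{k2}$. It gives at most a simple pole. It also forces both $k$ and $k+1$ to be violated, since $w_r\le\bar\ell_{k1}=\ell_{k2}\le\ell'_{r2}$ for $r=k,k+1$.

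**Relations.** Put $u_k=\frac12[X_k,e_{k+1}]=F_{k,k+1}$ and $v_k=\frac12[X_k,e_k]=F_{k+1,k}$. Take Serre's presentation in terms of the $h_k$ and the root vectors $e_1,f_1,u_k,v_k$, and add
$$X_k=\tfrac12[v_k,f_k],\qquad f_{k+1}=[v_k,X_k],\qquad e_{k+1}=\tfrac12[u_k,[u_k,e_k]].$$
This presents $\mathfrak g$ on our generators. In each monomial of these relations at most one of $X_2,\dots,X_{n-1}$ is repeated, and it occurs only twice.

Fix one of these relations and $L,L'\in\mathcal B$. By Step 2, its matrix coefficient from $L$ to $L'$ vanishes for small $\epsilon>0$. This coefficient is a sum over paths in $\mathcal A$.

Only $X_k$ changes the unprimed row $k$. So a path has at most one simple pole, at the second occurrence of a repeated $X_k$. A path that leaves $\mathcal B$ must remove a violation, so it has a zero. If it has a pole, it must remove two different violations, so it has two zeros.

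Hence every path that leaves $\mathcal B$ contributes $0$ in the limit. The remaining paths give the relation on $\mathbb C\mathcal B$. This proves (a).

### Step 4. Proof of (b)

Apply (7) to $T(L)$ with $L\in\mathcal B$. No poles occur, because $\Phi$ preserves the unprimed rows. So we may put $\epsilon=0$. Let $\pi$ delete the tableaux outside $\widetilde{\mathcal B}$.

Cases 1 and 2 above, with $\min(\ell_{r1},\ell_{r-1,1})$ in place of $w_r$, show that $\pi\xi^{\rm Molev}=\pi\xi^{\rm Molev}\pi$ on $\Phi T(L)$.

Next, $\Phi_k$ is the product of the $Z_k(u)$ for $w_k\le u<\min(\ell_{k1},\ell_{k-1,1})$. Each $Z_k(u)$ sends tableaux with $\ell'_{k2}\ge u$ to combinations of tableaux with $\ell'_{k2}\ge u+1$. So $\pi\Phi$ kills every tableau outside $\mathcal B$.

These two facts and (7) show that $\pi\Phi$ intertwines the two actions. It is injective on $\mathbb C\mathcal B$ because the factors (9) remain nonzero there: $\pm(\ell_{k1}-i)\ge w_k>\ell'_{km}$. ∎

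## 5. Bounded modules

This section does not use tableaux. We say that an operator is *nilpotent on $v$* if some power of it kills $v$. For a root vector, such $v$ form a submodule.

**Lemma 2.** *Let $N$ be bounded of degree $d$. Suppose that $f_j$ is bijective on $N$, and let $k\ne j$. Let $v\ne0$ have weight $\omega$.*

(i) *The operators $e_k$ and $f_k$ are not both nilpotent on $v$.*

(ii) *If $e_k$ is nilpotent on $v$, then $\omega_k\in\frac12+\mathbb Z$ and $\omega_k>-2d$.*

(iii) *If $f_k$ is injective, $\omega_k\in\frac12+\mathbb Z$ and $\omega_k>2d$, then $e_k$ is nilpotent on $v$.*

*Proof.* Put $p=F_{j,-k}$, $q=F_{jk}$ and $z=f_j$. Then $z$ commutes with $p,q,e_k,f_k,h_k$, and
$$[q,p]=z,\quad[f_k,q]=-2p,\quad[e_k,p]=-2q,\quad[h_k,p]=p,\quad[h_k,q]=-q,\quad[f_k,p]=[e_k,q]=0.$$
Put $\theta=pqz^{-1}$. The operators $p^2z^{-1}$, $-q^2z^{-1}$, $\theta+\frac12$ satisfy the same relations as $f_k,e_k,h_k$, both among themselves and with $p,q,z$. So the differences
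$$\tilde f=f_k-p^2z^{-1},\qquad\tilde e=e_k+q^2z^{-1},\qquad\tilde h=h_k-\theta-\tfrac12$$
commute with $p,q,z$ and again satisfy the $\mathfrak{sl}_2$ relations.

The operators $p$ and $q$ are never both nilpotent on a nonzero vector. Otherwise, applying a power of $q$ would give such a vector $y\ne0$ with $qy=0$. But then $q^mp^my=m!\,z^my\ne0$ for all $m$.

We claim that $\tilde f^{2d}=0$. The operator $\tilde h$ preserves weight spaces, so it suffices to consider a weight vector $y$ in a generalized eigenspace of $\tilde h$. Suppose that $y,\tilde fy,\dots,\tilde f^{2d}y$ are all nonzero. They lie in distinct generalized eigenspaces of $\tilde h$.

One of $p,q$ fails to be nilpotent on at least $d+1$ of these vectors. Powers of $p^2z^{-1}$, or of $q^2z^{-1}$, carry those $d+1$ vectors into a single weight space. The images are nonzero and still lie in distinct generalized eigenspaces. This contradicts the definition of $d$.

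Likewise $\tilde e^{2d}=0$. So $N$ is a sum of simple modules of dimension at most $2d$ over this $\mathfrak{sl}_2$. In particular, $\tilde h$ is diagonalizable, with integer eigenvalues of absolute value less than $2d$.

Since $\tilde f$ is nilpotent and commutes with $p$ and $z$, the operator $f_k$ is nilpotent on a vector exactly when $p$ is. The same holds for $e_k$ and $q$. This proves (i).

For the rest, use
$$p^mq^m=z^m\,\theta(\theta-1)\cdots(\theta-m+1),\qquad\theta=\omega_k-\tfrac12-\tilde h\ \text{ on }N^\omega.$$
In (ii), some $q^m$ kills $v$. So $\theta$ has an eigenvalue in $\mathbb Z_{\ge0}$ on $N^\omega$, which gives the assertion.

In (iii), $\theta$ is diagonalizable on $N^\omega$ with eigenvalues in $\mathbb Z_{\ge0}$. So $p^mq^mv=0$ for large $m$. As $f_k$ is injective, so is $p$, and hence $q^mv=0$. ∎

**Lemma 3.** *Let $M$ be bounded, with weights in $(\frac12+\mathbb Z)^n$ whose coordinates are bounded below. Then $M$ is a direct sum of modules $L(\lambda+\mathbf1)$ with $\lambda$ spinor.*

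*Proof.* The eigenvalues of $\sum h_k$ are bounded below, and its eigenspaces are finite-dimensional $\mathfrak{gl}_n$-modules. So every simple subquotient is an $L(\Lambda)$ with $\Lambda_1\ge\dots\ge\Lambda_n$.

Consider the $\mathfrak{sp}(4)$ with indices $\pm1,\pm2$. The highest vector of $L(\Lambda)$ generates a bounded quotient of the module parabolically induced from the simple $\mathfrak{gl}_2$-module of highest weight $(\Lambda_1,\Lambda_2)$. The induced module is free over $\mathbb C[f_1,X_1,f_2]$, hence unbounded. So it contains a highest weight vector whose coordinate sum exceeds $\Lambda_1+\Lambda_2$ by a positive even integer.

By Harish-Chandra's theorem, some signed permutation increases the coordinate sum of $(\Lambda_1-1,\Lambda_2-2)$ by that integer. A single sign change alters the sum by an odd integer, so both signs change. Therefore $\Lambda_1+\Lambda_2<3$, and $\Lambda-\mathbf1$ is spinor.

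Decompose $M$ by generalized central character and by coset of $Q$. By (1), we may assume that all simple subquotients of $M$ are the same $L(\Lambda)$. Then $M^\Lambda$ consists of highest weight vectors, and every nonzero subquotient of $M$ has the weight $\Lambda$. Hence $M^\Lambda$ generates $M$, and each of its nonzero vectors generates a simple module. ∎

### Localization

Let $U=U(\mathfrak g)$. The $f_k$ commute and are locally ad-nilpotent on $U$. So we can form the Ore localization $U_f=U[f_1^{-1},\dots,f_n^{-1}]$, and the functor $M\mapsto M_f=U_f\otimes_UM$ is exact.

A power of $f_1\cdots f_n$ carries any finite subset of $M_f$ into the image of $M$. This has two consequences.

- Localization preserves boundedness. The same holds for localization at a single $f_j$.
- If $M$ is simple and all $f_k$ are injective on it, then $M_f$ is simple over $U_f$. It has the same degree as $M$, and $M$ is its only simple $U$-submodule.

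Call a bounded module *local* if all $f_k$ are bijective on it. Call it *simple local* if it is moreover simple over $U_f$.

For $u\in U_f$, the element $f^{-\nu}uf^\nu$, where $f^\nu=\prod f_k^{\nu_k}$, is polynomial in $\nu\in\mathbb Z^n$. This defines an automorphism of $U_f$ for every $\nu\in\mathbb C^n$ [Ma, Lemma 4.3]. It fixes the centre and sends $h_k$ to $h_k+2\nu_k$. Pulling back a local module by it, called *twisting*, translates the weights by $2\nu$.

**Proposition 4.** *Every local module is a direct sum of simple local modules. A simple local module has central character $\chi_{\lambda+\mathbf1}$ with $\lambda$ spinor. It is determined by this character and the coset of $Q$ containing its support. Its weight multiplicities are constant on that coset and depend only on the central character.*

*Proof.* Let $N$ be local, with support in one coset of $Q$. After twisting, its weights lie in $(\frac12+\mathbb Z)^n$. Let $N^+$ be the submodule of vectors on which all $e_k$ are nilpotent.

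Lemma 2 applies to every $k$, because $n\ge2$. By (ii), the weights of $N^+$ are bounded below. By (iii), $N=(N^+)_f$. Lemma 3 now shows that $N$ is a direct sum of simple local modules $L(\lambda+\mathbf1)_f$.

Given two simple local modules with the same central character and coset, apply the same twist to both. By (1), they give the same $\lambda$, so they are isomorphic.

Thus, if $N,N'$ are simple local with the same central character and $\omega,\omega'$ lie in their cosets, then $N'$ is the twist of $N$ by $\frac12(\omega'-\omega)$. So $\dim N^\omega=\dim N'^{\,\omega'}$. ∎

For a simple module $M$, let $K(M)$ be the set of $k$ such that $f_k$ is locally nilpotent on $M$.

**Proposition 5.** *Let $M$ be an infinite-dimensional simple bounded module. For $k\in K(M)$, the operator $e_k$ is injective and $h_k$ has eigenvalues in $\frac12+\mathbb Z$. The module $M$ has the central character and the degree of a simple local module. It is determined by its central character, its coset of $Q$, and $K(M)$.*

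*Proof.* Each $e_k$ and each $f_k$ is either injective or locally nilpotent on $M$. If all were locally nilpotent, $M$ would be a direct sum of finite-dimensional simple $\mathfrak{sl}_2^{\,n}$-modules. Each of these has a weight in $\{0,1\}^n$, so $M$ would be finite-dimensional.

Hence, after a reflection, some $f_j$ is injective. Lemma 2(i), applied to the localization at $f_j$, shows that for every $k$ at least one of $e_k,f_k$ is injective.

Let $M'$ be the pullback of the original $M$ by $\prod_{k\in K(M)}\sigma_k$. All $f_k$ are injective on $M'$. So $M'$ is the only simple submodule of the simple local module $M'_f$. Lemma 2(ii) gives the assertion about $h_k$, and Proposition 4 gives the rest. ∎

## 6. Proof of Theorem B

Write $V=V(\mu,\lambda)$. From now on $\omega_k$ denotes the folded weight.

**First properties.** The number $\omega_k-2\ell'_{k1}$ depends only on the $D$-standard part of a tableau. So $V$ is bounded.

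The operator $f_k$ is injective: one of its terms raises $\ell'_{k1}$ with nonzero coefficient, and the others preserve $\ell'_{k1}$. Shifting $\ell'_{k1}$ shows that $\dim V^\omega=\dim V^{\omega+2\varepsilon_k}$. Hence $V$ is local.

Only $e_k$ lowers $\ell'_{k1}$, and $P_k(\frac12)=0$. So each $V_\Sigma^+$ is a submodule. For $k\in I$, the eigenvalues of $h_k$ are bounded below on $V^+_{\{k\}}$ and bounded above on the quotient. Therefore
$$e_k\text{ is locally nilpotent on }V^+_{\{k\}},\qquad f_k\text{ is locally nilpotent on }V/V^+_{\{k\}}.\tag{10}$$

**The character.** We use Molev's theorem in type $D$ [M2, Sections 3 and 4]. In our coordinates it says that *the $D$-standard tableaux with top row $\lambda+\rho_D+\frac12\mathbf1$ index a weight basis of $L_D(\lambda)$. The first coordinate of the weight is $\ell_{11}-\frac12$, and for $k\ge2$ the $k$th coordinate is*
$$|\ell_{k1}-\ell_{k-1,1}|+2\sum_{i\ge2}\ell'_{ki}-\sum_{i\ge2}\ell_{ki}-\sum_{i\ge2}\ell_{k-1,i}+k-\tfrac32.$$

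Our $\omega_k-2\ell'_{k1}$ is $\frac12-\ell_{11}$ for $k=1$. For $k\ge2$ it is the displayed expression with $|\ell_{k1}+\ell_{k-1,1}-1|$ as its first term. Replacing $\ell_{k1}$ by $1-\ell_{k1}$ for odd $k$ preserves $D$-standardness and matches the two formulas. So, with $\lambda^\circ=\tau^n\lambda$,
$$\operatorname{ch}V=\operatorname{ch}L_D(\lambda^\circ)\sum_{x\in\mu+\mathbb Z^n}e^{2x}.\tag{11}$$
In particular, the support lies in $2\mu+\lambda^\circ+Q=2\mu+\lambda+\mathbf1+Q$.

**Proof of (a).** First let $\mu=\frac12\mathbf1$, and put $V^+=V^+_{\{1,\dots,n\}}$. The same count gives
$$\operatorname{ch}V^+=\frac{\operatorname{ch}L_D(\lambda^\circ)}{\prod_k(e^{-\varepsilon_k}-e^{\varepsilon_k})}.$$
The denominator is the ratio of the Weyl denominators of $C_n$ and $D_n$. By Weyl's formula, $\operatorname{ch}V^+$ is thus an alternating sum of characters of Verma modules, with highest weights $w(\lambda^\circ+\rho_D)-\rho_C$ for $w\in W(D_n)$. All of these have central character $\chi_{\lambda+\mathbf1}$.

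By Lemma 3, $V^+$ is a direct sum of modules $L(\lambda'+\mathbf1)$ with $\lambda'$ spinor. Characters of simple highest weight modules are linearly independent, so each summand has central character $\chi_{\lambda+\mathbf1}$. By (1) and the support, $\lambda'=\lambda^\circ$. The weight $\lambda^\circ+\mathbf1$ occurs only in the term $w=1$, and there once. Hence $V^+\cong L(\lambda^\circ+\mathbf1)$. By (10), $V=(V^+)_f$ is simple local.

Now let $\mu$ be arbitrary. Folding and deletion do not involve the left column. So the matrix coefficients of a central element are rational functions of that column, regular on $(\mathbb C\setminus\mathbb Z)^n$. They are determined by their values on $(\frac12+\mathbb Z)^n$. Hence $V$ has central character $\chi_{\lambda+\mathbf1}$.

By Proposition 4, $V$ is a sum of copies of one simple local module, and its multiplicities are constant on its coset. That coset has $2^{n-1}$ classes modulo $2\mathbb Z^n$. By (11), the multiplicity is therefore $2^{1-n}\dim L_D(\lambda^\circ)=d(\lambda)$. This proves (a).

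The case $\mu=\frac12\mathbf1$ shows that the simple local modules with this central character have degree $d(\lambda)$. So *every $V(\mu,\lambda)$ is simple local*.

**Proof of (b).** The module $V(\mu,\lambda,\Sigma)$ is nonzero. It has a basis of the tableaux with $\ell'_{k1}\ge\frac12$ for $k\in\Sigma$ and $\ell'_{k1}\le-\frac12$ for $k\in I\setminus\Sigma$.

Let $M$ be a simple subquotient of it. Its central character forces $M$ to be infinite-dimensional. By (10), $K(M)\supset I\setminus\Sigma$. Proposition 5 excludes $k\in\Sigma$, where $e_k$ is locally nilpotent. It also excludes $k\notin I$, where $h_k$ has no eigenvalue in $\frac12+\mathbb Z$. Thus
$$K(M)=I\setminus\Sigma.\tag{12}$$

By Proposition 5, all these subquotients are isomorphic and have degree $d(\lambda)$. If $V(\mu,\lambda,\Sigma)$ had a nonzero proper submodule, $M$ would occur both in it and in the quotient. Some weight of $V$ would then have multiplicity at least $2d(\lambda)$, contrary to (a). So $V(\mu,\lambda,\Sigma)$ is simple.

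Next, let a central character $\chi_{\lambda+\mathbf1}$ and a coset $\omega+Q$ be given. Choose $\mu_k\notin\mathbb Z$ with $2\mu_k\in\omega_k+\frac12+\mathbb Z$. After replacing $\lambda$ by $\tau\lambda$ if necessary, $V(\mu,\lambda)$ has support $\omega+Q$. Moreover $I=\{k:\omega_k\in\frac12+\mathbb Z\}$.

By Proposition 4, every simple local module is therefore some $V(\mu,\lambda)$. By Proposition 5 and (12), every infinite-dimensional simple bounded module $M$ is some $V(\mu,\lambda,I\setminus K(M))$.

**Proof of (c).** By (1) and (a), the stated conditions say exactly that the central characters and the cosets agree. They imply that $\mu$ and $\mu'$ give the same set $I$. Now apply Propositions 4 and 5, together with (12).

**Proof of (d).** For bounded $M$ we have
$$\operatorname{Hom}_U(M,V)=\operatorname{Hom}_{U_f}(M_f,V).$$
Localization is exact, and local modules are semisimple over $U_f$ by Proposition 4. So this functor is exact and $V$ is injective.

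By (10), a power of $f_1\cdots f_n$ carries any nonzero vector of $V$ to a nonzero vector of $V^+_I=V(\mu,\lambda,I)$. So this submodule is essential, and $V$ is its injective envelope. In particular, $V$ and its reflections are indecomposable injectives.

Conversely, let $J$ be an infinite-dimensional indecomposable injective. It has one generalized central character, and its support lies in one coset. By Proposition 5, it has finitely many simple subquotients up to isomorphism. Choose a weight of each. The sum of the multiplicities of these weights in $J$ bounds the length of $J$.

Some composition factor of $J$ is therefore infinite-dimensional. By the central character, all of them are. Thus $J$ is the injective envelope of an infinite-dimensional simple module. By Proposition 5, a reflection of that module has $K=\emptyset$, so it is some $V(\mu,\lambda,I)$. Hence $J$ is a reflection of $V(\mu,\lambda)$.

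Finally, the contragredient duality $M\mapsto\bigoplus_\omega(M^\omega)^*$ exchanges injectives and projectives. It commutes with reflections and permutes the simple local modules, which are the $V(\mu,\lambda)$. This gives the assertion about projectives. ∎

## References

- [BKLM] D. Britten, O. Khomenko, F. Lemire, V. Mazorchuk, *Complete reducibility of torsion free $C_n$-modules of finite degree*, J. Algebra 276 (2004), 129–142.
- [BL] D. Britten, F. Lemire, *On modules of bounded multiplicities for the symplectic algebras*, Trans. Amer. Math. Soc. 351 (1999), 3413–3431.
- [FGRZ] V. Futorny, D. Grantcharov, L. E. Ramirez, P. Zadunaisky, *Explicit realization of bounded modules for symplectic Lie algebras: spinor versus oscillator*, arXiv:2406.15929.
- [GS] D. Grantcharov, V. Serganova, *Category of $\mathfrak{sp}(2n)$-modules with bounded weight multiplicities*, Mosc. Math. J. 6 (2006), 119–134; arXiv:math/0510058.
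- [LL] G. Liu, M. Li, *Minimal nilpotent finite $W$-algebra and cuspidal module category of $\mathfrak{sp}_{2n}$*, arXiv:2411.06768.
- [LZ] G. Liu, K. Zhao, *The category of weight modules for symplectic oscillator Lie algebras*, arXiv:1908.04534.
- [Ma] O. Mathieu, *Classification of irreducible weight modules*, Ann. Inst. Fourier 50 (2000), 537–592.
- [M1] A. Molev, *A basis for representations of symplectic Lie algebras*, Comm. Math. Phys. 201 (1999), 591–618; arXiv:math/9804127.
- [M2] A. Molev, *A weight basis for representations of even orthogonal Lie algebras*, Adv. Stud. Pure Math. 28 (2000); arXiv:math/9902060.
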